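\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\textbf{On the Integrability of Reversible Equations of
Camassa-Holm Type with Arbitrary Nonlinearity\\}}
\vspace{10mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We find all integrable equations
$u_t-u_{xxt}=F(u,u_x,u_{xx},u_{xxx})$ that are reversible and
dispersive, where $F$ is an arbitrary analytic function. A single
higher symmetry places the equation in a list with five entries.
Three of them are families that deform the Camassa-Holm,
Degasperis-Procesi and Novikov equations by non-polynomial terms.
These deformations appear to be new, and we give their Lax pairs.
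The other two are the Degasperis-Procesi equation in different
variables.
\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
 m_t=F(u,u_x,u_{xx},u_{xxx}),\qquad m=u-u_{xx},
\end{equation}
where $F$ is any complex-valued function analytic near a point
$(u_0,0,0,0)$. We make two assumptions. The equation is
\emph{reversible}, i.e.\ invariant under $(x,t)\to(-x,-t)$:
\begin{equation}\label{rev}
 F(u,-u_x,u_{xx},-u_{xxx})=-F(u,u_x,u_{xx},u_{xxx}).
\end{equation}
Every constant is then a solution. The equation is also
\emph{dispersive} at $u_0$, i.e.\ the speed of linear waves on this
background depends on their wavelength:
\begin{equation}\label{disp}
 \kappa:=(F_{u_x}+F_{u_{xxx}})(u_0,0,0,0)\neq0 .
\end{equation}

The best known integrable cases are the following. The equation
\begin{equation}\label{CH}
 m_t=c_0u_x+c_1(um_x+2u_xm)+c_2\big((u^2-u_x^2)m\big)_x
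\end{equation}
is the Camassa-Holm (CH) equation \cite{CH93,FF81} if $c_2=0$, and
otherwise its cubic modification \cite{F95,F96,OR96}. The
Degasperis-Procesi (DP) equation \cite{DP99,DHH02} and the Novikov
equation \cite{N09,HW08} are, respectively,
\begin{equation}\label{DPN}
 m_t=um_x+3u_xm,\qquad\qquad m_t=u(um_x+3u_xm).
\end{equation}

Mikhailov and Novikov \cite{MN02} singled out CH and DP within the
$b$-family. Ivanov \cite{I05} showed that they are the only
nonlinear completely integrable equations of the form
\begin{equation}\label{Iv}
 m_t+\partial_x\phi(u)=\nu_1u_xu_{xx}+\nu_2uu_{xxx}
\end{equation}
with a cubic polynomial $\phi$. His test also requires
(\ref{disp}). Novikov \cite{N09} treated homogeneous quadratic and
cubic polynomials $F$. He allowed higher derivatives and did not
assume (\ref{rev}), so his lists are not contained in ours. Hay,
Hone, Novikov and Wang \cite{HHNW} excluded $k\ne1,2$ for
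combinations of $u^ku_x$, $u^ku_{xxx}$, $u^{k-1}u_xu_{xx}$ and
$u^{k-2}u_x^3$. Further families are tested in \cite{SF20,GS24}, and
two-component systems are classified in \cite{HNW17,HNS26}. These
classifications start from an ansatz that is polynomial in the
derivatives and has finitely many parameters.

We impose no ansatz on $F$, and we ask for one symmetry instead of
a hierarchy. The answer consists of the equations
\begin{gather}
 m_t=\Big(\lambda(u_{xx}^2-u_x^2)+\tfrac12w'(m)u_{xx}
 +\tfrac12w(m)\Big)m_x+w(m)u_x,\qquad
 w''=4\lambda+\frac{2\gamma}{w^2}, \tag{A}\label{A}\\
 m_t=\big(\beta u+\alpha m^{-1/3}\big)(um_x+3u_xm), \tag{B}\label{B}\\
 m_t=\big(\beta+\alpha m^{-2/3}\big)^{1/2}(um_x+3u_xm), \tag{C}\label{C}\\
 m_t=(m+3u)(m_x+3u_x), \tag{D}\label{D}\\
 m_t=m^{1/2}(m_x+3u_x). \tag{E}\label{E}
\end{gather}
Here $\alpha,\beta,\gamma,\lambda$ are constants, and $w$ is any
solution of the ordinary differential equation shown.

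For $\gamma=0$ equation (\ref{A}) is (\ref{CH}) in a moving frame.
For constant $w$ it is the potential form of (\ref{CH}) with
$c_1=0$. For $\alpha=0$ equations (\ref{B}) and (\ref{C}) are the
Novikov and DP equations. Equation (\ref{D}) is in Novikov's list
\cite{N09}. Equations (\ref{D}) and (\ref{E}) imply DP for the
functions $4u-u_{xx}$ and $m^{1/2}$ respectively. The remaining
members of (\ref{A}), (\ref{B}) and (\ref{C}) are not polynomial and
are, to our knowledge, new.

We use the notion of symmetry from the perturbative approach
\cite{MN02,SW98}. Two equations are called \emph{equivalent} if they
are related by an affine change of $u$, a rescaling of $t$ and a
change $x\to x+\mathrm{const}\cdot t$. Every equation under
consideration is equivalent to a \emph{normalized} one, with $u_0=0$
and
\[
 F=u_x+F_2+F_3+\ldots,
\]
where $F_n$ is homogeneous of degree $n$. Its dispersion law is
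$\omega(\xi)=\xi/(1-\xi^2)$.

Write $\xi_J=\sum_{j\in J}\xi_j$. The \emph{symbol} of a homogeneous
differential polynomial of degree $n$ is the coefficient of
$\prod_{j=1}^n\varepsilon_je^{\xi_jx}$ in its value at
$u=\sum_j\varepsilon_je^{\xi_jx}$. The symbol $f_n$ of $F_n$ is a
symmetric polynomial of degree at most $3$ in each variable, and it
is odd by (\ref{rev}). Applying $(\partial_x-c)^{-1}$ divides a
symbol by $\xi_1+\ldots+\xi_n-c$.

\begin{definition}
A formal series $G=G_1+G_2+\ldots$ with symmetric symbols $g_n$ is
\emph{local} if all $g_n$ are polynomials. It is \emph{quasi-local}
if they are rational, with poles only on hyperplanes
$\xi_J=\mathrm{const}$. A \emph{higher symmetry} is a quasi-local
flow $u_\tau=G$ that commutes with $u_t=(1-\partial_x^2)^{-1}F$ and
is not a linear combination of $u_x$ and $u_t$. A \emph{local
conservation law} is a local series $\rho$ such that the symbols of
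$\rho_t$ vanish when their arguments have zero sum; it is taken
modulo total $x$-derivatives.
\end{definition}

Convergence of the series is neither assumed nor claimed. The
definition covers the usual symmetries that are analytic at $u_0$
and vanish there. In an infinite hierarchy the vanishing is just one
linear condition.

\begin{theorem}\label{main}
Under the assumptions (\ref{rev}) and (\ref{disp}) the following
statements are equivalent.
\begin{enumerate}
\item[(i)] Equation (\ref{eq}) has a higher symmetry.
\item[(ii)] It has an infinite hierarchy of commuting local symmetries.
\item[(iii)] It is equivalent to one of the equations
(\ref{A})--(\ref{E}), taken near a constant at which that equation
is analytic and dispersive.
\end{enumerate}
All three hold if (\ref{eq}) has infinitely many linearly
independent local conservation laws.
\end{theorem}

\begin{corollary}\label{cor}
Assume (\ref{rev}), (\ref{disp}) and (i). If $F$ is polynomial in
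$u_x,u_{xx},u_{xxx}$, then (\ref{eq}) is equivalent to (\ref{CH}),
to its potential form with $c_1=0$, to one of (\ref{DPN}), or to
(\ref{D}). If
\[
 F=\phi_1(u)u_x+\phi_2(u)u_{xxx}+\phi_3(u)u_xu_{xx}+\phi_4(u)u_x^3
\]
with arbitrary analytic $\phi_j$, then it is linear or equivalent to
the CH, DP or Novikov equation. In the class (\ref{Iv}) with
arbitrary analytic $\phi$, the only nonlinear cases are CH and DP.
\end{corollary}

The proof uses the principle of Zakharov and Schulman
\cite{ZS80,ZS88} that an extra invariant forces resonant interaction
amplitudes to vanish. For the present dispersion law this determines
all of $F$ from $F_2$ and $F_3$ (Section 2). Lax pairs show that the
amplitudes do vanish for (\ref{A})--(\ref{E}) (Section 3). The four-
and five-wave amplitudes then leave no other choice of $F_2$ and
$F_3$ (Section 4).

\section{The integrability criterion}

Let the equation be normalized. Put
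$e_j=\varepsilon_je^{\xi_jx+\omega(\xi_j)t}$ with
$\varepsilon_j^2=0$, and write $e_I=\prod_{j\in I}e_j$ and
$\omega_I=\sum_{j\in I}\omega(\xi_j)$. There is a unique solution
\begin{equation}\label{sol}
 u=\sum_{I\ne\emptyset}U_Ie_I,\qquad U_{\{j\}}=1 .
\end{equation}
Its coefficients are $U_I=T_I/L_I$ for $|I|\ge2$, where
\begin{equation}\label{LT}
 L_I=(1-\xi_I^2)\,\omega_I-\xi_I,\qquad
 T_I=\sum_{k\ge2}\sum f_k(\xi_{J_1},\ldots,\xi_{J_k})\,
 U_{J_1}\cdots U_{J_k}.
\end{equation}
The inner sum is over the unordered partitions of $I$ into $k$
blocks. We also write $U(\xi_1,\ldots,\xi_n)$ for $U_{1\ldots n}$,
and similarly for $T$ and $L$.

For two waves put $s=\xi_1+\xi_2$ and $p=\xi_1\xi_2$. Then
\begin{equation}\label{L2}
 L_{12}=\frac{sp\Delta}{N},\qquad \Delta=s^2-p-3,\qquad
 N=(1-\xi_1^2)(1-\xi_2^2)=(p-1)(p+2)-\Delta .
\end{equation}
On the conic $\Delta=0$ the numbers $\xi_1,\xi_2,-s$ are the three
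roots of an equation $z^3-3z=\mathrm{const}$. Since $f_2$ is odd and
symmetric, it is divisible by $s$. Hence $U_{12}$ is regular along
$s=0$.

For three waves let $\sigma_1,\sigma_2,\sigma_3$ be the elementary
symmetric functions of $\xi_1,\xi_2,\xi_3$. Put $\xi_0=-\sigma_1$ and
\begin{equation}\label{R}
 R=3+\sigma_2-\sigma_1^2+\sigma_1\sigma_3
 =(p-1)\,\xi_3(s+\xi_3)-\Delta .
\end{equation}
The polynomial $P(z)=\prod_{j=0}^3(z-\xi_j)$ satisfies
$\pm P'(\pm1)-P(\pm1)=R$. Therefore
\begin{equation}\label{L3}
 \sum_{j=0}^3\frac1{1\mp\xi_j}=1+\frac{R}{P(\pm1)},\qquad
 L_{123}=-\frac{(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)\,R}
 {(1-\xi_1^2)(1-\xi_2^2)(1-\xi_3^2)} .
\end{equation}
The polynomial $R$ is irreducible: as a quadratic in $\xi_3$ it has
coprime coefficients, and its discriminant has the simple factor
$p-1$.

Let $Z_3$ be the surface $R=0$. For $n\geq4$ let $Z_n$ be the zero
divisor of $L_I$, where $I=\{1,\ldots,n\}$. With $\xi_0=-\xi_I$ we
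have $\sum_{j=0}^n\xi_j=\sum_{j=0}^n\omega(\xi_j)=0$ on $Z_n$.

\begin{lemma}\label{geom}
Let $Z$ be an irreducible component of $Z_n$, $n\geq3$.
\begin{enumerate}
\item[(a)] $Z$ is invariant under none of the shifts
$(\xi_i,\xi_j)\mapsto(\xi_i+\epsilon,\xi_j-\epsilon)$,
$0\le i<j\le n$. Consequently any $n-1$ of the variables
$\xi_0,\ldots,\xi_n$ are local coordinates at a generic point of
$Z$. Also, $Z$ is not a hyperplane $\xi_J=\mathrm{const}$, and every
$U_J$ with $|J|<n$ is regular along $Z$.
\item[(b)] If $\Omega$ is rational and
$\sum_{j=1}^n\Omega(\xi_j)=\Omega(\xi_I)$ on $Z$, then $\Omega$ is a
linear combination of $\xi$ and $\omega$.
\item[(c)] $L_I$ vanishes to first order along $Z$. If $n\ge4$, a
polynomial of degree at most $3$ in $\xi_1$ that vanishes on $Z_n$
is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Invariance would make
$\omega(\xi_i+\epsilon)+\omega(\xi_j-\epsilon)$ independent of
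$\epsilon$. Comparing poles gives $\xi_i+\xi_j=0$, so $Z$ would be
this hyperplane. For $n=3$ this contradicts the irreducibility of
$R$. For $n\geq4$ the sum of $\omega$ over the other $n-1\ge3$
variables would vanish whenever these variables have zero sum, which
contradicts (\ref{L2}). The consequences follow, since a hyperplane
$\xi_J=\mathrm{const}$ and the polar set of $U_J$ are each invariant
under some shift.

(b) Let $n\ge4$ and put $\Gamma=(1,\omega',\Omega')$. Use
$\xi_1,\ldots,\xi_{n-1}$ as coordinates on $Z$, and differentiate the
additive relations for $\xi$, $\omega$ and $\Omega$. This shows that
$\Gamma(\xi_1)$, $\Gamma(\xi_2)$, $\Gamma(\xi_3)$ lie in the span of
$\Gamma(\xi_n)$ and $\Gamma(\xi_I)$. Their determinant vanishes for
independent $\xi_1,\xi_2,\xi_3$, so $\Omega'$ is a combination of
$1$ and $\omega'$.

For $n=3$ we use Bol's bound on the rank of a planar web
\cite{PP15}. It says that if four functions $\xi_j$ on a surface
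have pairwise independent differentials, then the relations
$\sum_j\varphi_j(\xi_j)\,d\xi_j=0$ form a space of dimension at most
$3$. By (\ref{L3}), three independent relations on $Z_3$ are
obtained by taking all $\varphi_j$ equal to $1$, to $(1-\xi)^{-2}$
or to $(1+\xi)^{-2}$. Our relation has $\varphi_1(\xi)=\Omega'(\xi)$
and $\varphi_0(\xi)=\Omega'(-\xi)$. So $\Omega'$ is an even
combination of these three functions, that is, a combination of $1$
and $\omega'$.

In both cases the constant of integration is zero, because it
occurs $n-1$ times in the assumed relation.

(c) For $n=3$ see (\ref{L3}). For $n\ge4$ the sums
$S=\sum_{j\ge2}\xi_j$ and $W=\sum_{j\ge2}\omega(\xi_j)$ are
independent functions. For generic $S$ the rational function
$\xi_1\mapsto\omega(\xi_1+S)-\omega(\xi_1)$ has degree $4$, so it
takes a generic value $W$ at four distinct points. Thus a generic
line in the $\xi_1$-direction meets $Z_n$ in four simple zeros of
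$L_I$. By (a) it meets every component.
\end{proof}

\begin{definition}
The equation is \emph{non-resonant} if $T_{1\ldots n}=0$ on $Z_n$
for every $n\geq3$. By Lemma \ref{geom}, this means that
$U_{1\ldots n}$ is regular along every component of $Z_n$.
\end{definition}

\begin{lemma}\label{sym}
An equation with a higher symmetry is non-resonant. A non-resonant
equation has an infinite hierarchy of commuting local symmetries.
\end{lemma}

\begin{proof}
The series with symbols $U_{1\ldots n}$ is an invertible formal
change of variable. It conjugates the equation to its linear part. A
flow commuting with the linear part is linear, because its symbol of
degree $n\geq2$ is annihilated by $\omega_I-\omega(\xi_I)\not\equiv0$.
So the symmetries with rational symbols commute with each other, and
they correspond one-to-one to their linear symbols $\Omega=g_1$. The
correspondence is given by
\begin{equation}\label{S1}
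 \Big(\sum_{j\in I}\Omega(\xi_j)-\Omega(\xi_I)\Big)U_I
 =\sum_{k\ge2}\sum g_k(\xi_{J_1},\ldots,\xi_{J_k})\,
 U_{J_1}\cdots U_{J_k}.
\end{equation}
For a higher symmetry the right-hand side is regular along each
component $Z$ of $Z_n$, by Lemma \ref{geom}(a). The bracket does not
vanish on $Z$, by Lemma \ref{geom}(b). Hence $U_I$ is regular along
$Z$.

Conversely, let the equation be non-resonant. Take
$\Omega=\xi(\xi^3-3\xi)^{2l}$ with $l\geq1$, define $g_n$ by
(\ref{S1}), and suppose that $g_1,\ldots,g_{n-1}$ are polynomials.
By (\ref{S1}) the poles of $g_n$ lie among the zeros of the $L_J$,
$J\subseteq I$, so none is a hyperplane $\xi_J=\pm1$. On the other
hand, the commutation relation in degree $n$ expresses
$(\omega_I-\omega(\xi_I))g_n$ through the lower $g_k$ and the symbols
of $(1-\partial_x^2)^{-1}F$. This expression has poles only on
hyperplanes $\xi_J=\pm1$. So $g_n$ can have poles only where
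$L_I=0$.

For $n\geq3$, (\ref{S1}) and non-resonance exclude poles on $Z_n$.
There remain the divisor $sp\Delta=0$ for $n=2$ and the planes
$\xi_i+\xi_j=0$ for $n=3$. On these $U_I$ has at most a simple pole,
the lower $U_J$ are regular, and the bracket in (\ref{S1}) vanishes
by the choice of $\Omega$. Thus $g_n$ is a polynomial.
\end{proof}

\begin{lemma}\label{cons}
An equation with infinitely many linearly independent local
conservation laws is non-resonant.
\end{lemma}

\begin{proof}
Let $r_n$ be the symbols of a density $\rho$. At the cost of one
linear condition we may assume $r_1(0)=0$. Subtracting a total
derivative, we then have $r_1=0$. Let $\rho_K$ be the coefficient of
$e_K$ in the value of $\rho$ on (\ref{sol}). Conservation gives
$\omega_K\rho_K=0$ on the hyperplane $\xi_K=0$, so $\rho_K=0$ there
for $|K|\ge3$. These relations determine $\rho$, modulo total
derivatives, from $Q(\xi)=r_2(\xi,-\xi)$. Hence $Q$ ranges over an
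infinite-dimensional space.

Take $K=\{0,\ldots,n\}$ and a component $Z$ of $Z_n$. On $\xi_K=0$
we have $L_{K\setminus j}=(1-\xi_j^2)\omega_K$. Multiplying
$\rho_K=0$ by $\omega_K$ and using Lemma \ref{geom}(a), we get
\[
 \sum_{j=0}^n\frac{T_{K\setminus j}}{1-\xi_j^2}\,Q(\xi_j)=0
 \qquad\text{on }Z .
\]
Suppose that $T_{K\setminus0}\not\equiv0$ on $Z$. We apply Abel's
elimination method. Divide the relation by the coefficient of the
highest derivative of $Q(\xi_1)$ present, and apply a vector field
on $Z$ that annihilates $\xi_1$ but not $\xi_0$. This removes that
term, and the leading coefficient at $\xi_0$ stays nonzero. Repeat
until $\xi_1$ is eliminated, and do the same for
$\xi_2,\ldots,\xi_n$. The result is a nontrivial linear ordinary
differential equation satisfied by every $Q$. This contradicts the
infinite dimension.
\end{proof}

\begin{lemma}\label{rigid}
Two normalized non-resonant equations with the same $f_2$ and $f_3$
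coincide. If only $f_2$ is the same, then the two symbols $f_3$
differ by $R\,(\ell_1\sigma_1+\ell_3\sigma_3)$ with constant
$\ell_1,\ell_3$.
\end{lemma}

\begin{proof}
Suppose that the symbols agree in degrees below $n$. By (\ref{LT})
the difference of the two $f_n$ equals the difference of the two
$T_{1\ldots n}$, so it vanishes on $Z_n$. For $n\ge4$ it is zero by
Lemma \ref{geom}(c). For $n=3$ it is divisible by $R$, and the
quotient is odd, symmetric and of degree at most $1$ in each
variable.
\end{proof}

\section{Lax pairs}

We now show that (\ref{A})--(\ref{E}) are non-resonant. Suppose that
an equation implies
\[
 \mathcal M_t-\mathcal N_x+[\mathcal M,\mathcal N]=0 ,
\]
where the matrices depend analytically on $u$, on finitely many of
its $x$-derivatives, and on a parameter $\zeta$ in some open set.
Normalizing the equation preserves this property. Let
$\mathcal M_0$ be the value of $\mathcal M$ on the constant
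solution, and let $\mathcal M_1(\xi)$ be the symbol of the linear
part of $\mathcal M$.

\begin{lemma}\label{lax}
Suppose that $\mathcal M_0$ has simple eigenvalues $k_i(\zeta)$ and
that $\chi=k_2-k_1$ is not constant. Suppose also that, in the
eigenbasis of $\mathcal M_0$, the entry $\mathcal M_1(\chi)_{21}$ is
not zero. Then the equation is non-resonant.
\end{lemma}

\begin{proof}
The matrix $\mathcal N_0$ commutes with $\mathcal M_0$, so it is
diagonal, with entries $l_i$. Substitute (\ref{sol}) into
$\mathcal M$ and $\mathcal N$, and denote the coefficients of $e_K$
by $\mathcal M_K$ and $\mathcal N_K$. Look for a solution of
$\psi_x=\mathcal M\psi$ in the form
$\psi=e^{k_1x+l_1t}\sum_J\psi_Je_J$, where $\psi_\emptyset$ is the
first basis vector. For generic $\xi_j$ it is determined uniquely by
\[
 (k_1+\xi_J-\mathcal M_0)\psi_J=S_J:=
 \sum_{\emptyset\ne K\subseteq J}\mathcal M_K\psi_{J\setminus K}.
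\]
The vector $\psi_t-\mathcal N\psi$ solves the same equation and has
zero leading term, so it vanishes. Thus
$(l_1+\omega_J-\mathcal N_0)\psi_J=\tilde S_J$, where $\tilde S_J$
is defined like $S_J$ with $\mathcal N$ in place of $\mathcal M$.
Take $J=I=\{1,\ldots,n\}$, $n\ge3$. The second components give
\[
 (\omega_I+l_1-l_2)\,S_I^{(2)}=(\xi_I-\chi)\,\tilde S_I^{(2)} .
\]

Now choose $\zeta$ as a function of $\xi_I$ so that $\chi=\xi_I$.
The $\psi_J$ with $J\subsetneq I$ remain finite for generic $\xi_j$.
The first factor is not identically zero, since $\omega_I$ is not a
function of $\xi_I$. Hence $S_I^{(2)}=0$.

This equation expresses $\mathcal M_1(\xi_I)_{21}U_I$ through the
lower $U_J$, with denominators $\xi_J+k_1-k_i$ for
$\emptyset\ne J\subsetneq I$. Each denominator depends only on
$\xi_J$ and $\xi_I$. Since $n\geq3$, it is invariant under one of
the shifts in Lemma \ref{geom}(a), so it cannot vanish on an open
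part of a component $Z$ of $Z_n$. Finally, $\xi_I$ is not constant
on $Z$, so it takes values in the range of $\chi$. Thus $U_I$ is
regular along $Z$.
\end{proof}

\paragraph{Equation (\ref{A}).} Write it as $m_t=vm_x+wu_x$. Here
$\kappa=w(u_0)\ne0$. The equation for $w$ and the identity
$u_{xxx}=u_x-m_x$ give
\[
 v_x=\tfrac12w'u_x+\gamma w^{-2}u_{xx}m_x,\qquad
 w'^2=8\lambda w-4\gamma/w+C
\]
with a constant $C$. Let the spectral parameter $(\zeta,y)$ lie on
the curve
\begin{equation}\label{curve}
 4y^2=4\gamma/\zeta-8\lambda\zeta-C ,
\end{equation}
which is generically elliptic. Put $A(m)=(w/\zeta-1)^{1/2}$ and
$E(m)=-y/(w-\zeta)$. Identify $\mathfrak{sl}_2$ with
$(\mathbb C^3,\times)$ and define
\begin{equation}\label{laxA}
 \mathcal M=\big(A,\;0,\;Em_x\big),\qquad
 \mathcal N=v\mathcal M+\big(\zeta A+\zeta A'u_{xx},\;
 yu_{xx}/A,\;\zeta Eu_x\big).
\end{equation}
On solutions, the three components of
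$\mathcal M_t-\mathcal N_x+\mathcal M\times\mathcal N$ are
\begin{gather*}
 \big((w-\zeta)A'-\tfrac12w'A\big)u_x
 -\big(\gamma w^{-2}A+\zeta A''+yE/A\big)u_{xx}m_x,\\
 \big(y/A+\zeta AE\big)\big(m_x-u_x+A'u_{xx}m_x/A\big),\\
 \big((w-\zeta)E\big)'u_xm_x+\big((w-\zeta)E+y\big)u_{xx}.
\end{gather*}
Everything vanishes by the definitions of $A$ and $E$, except the
second bracket in the first line. After multiplication by
$4(w-\zeta)^2/(\zeta A)$ this bracket becomes
\[
 2w''(w-\zeta)-w'^2+\frac{4\gamma(w-\zeta)^2}{\zeta w^2}-4y^2
 =\frac{4\gamma}{\zeta}-8\lambda\zeta-C-4y^2=0 .
\]
So (\ref{laxA}) is a Lax pair. We have $\chi=\pm iA(u_0)$, which is
not constant in $\zeta$. The entry $\mathcal M_1(\chi)_{21}$ is a
nonzero multiple of $y\chi(1-\chi^2)$. Lemma \ref{lax} applies
unless $y\equiv0$. In that case $\lambda=\gamma=0$ and $w'=0$, so
the equation is linear.

\paragraph{Equations (\ref{B}) and (\ref{C}).} Both have the form
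$m_t=V(um_x+3u_xm)$ with $V=V(u,m)$. We show that they are
reductions of the Geng-Xue system \cite{GX09}
\begin{equation}\label{GX}
 m_t=V(um_x+3u_xm),\qquad
 \tilde m_t=u(V\tilde m_x+3V_x\tilde m),\qquad
 \tilde m=V-V_{xx}.
\end{equation}
Put $H=uV_x-u_xV$, so that $H_x=mV-u\tilde m$. Then
\[
 (1-\partial_x^2)(VH)=\tilde mH-2V_xH_x-VH_{xx}
 =u(V\tilde m_x+3V_x\tilde m)-V(Vm_x+3V_xm).
\]
The second equation in (\ref{GX}) is therefore equivalent to
\begin{equation}\label{GX2}
 (1-\partial_x^2)(V_t-VH)=V(Vm_x+3V_xm).
\end{equation}
The function $\mu=m^{-1/3}$ satisfies $\mu m_x+3\mu_xm=0$. By the
first equation in (\ref{GX}) it also satisfies
$\mu_t=V(u\mu_x-u_x\mu)$. If $V=\beta u+\alpha\mu$, then
$V_t-VH=\beta u_t$, and both sides of (\ref{GX2}) equal $\beta m_t$.
If $V^2=\beta+\alpha\mu^2$, then $V_t-VH=\beta u_x$, and both sides
equal $\beta m_x$.

Thus (\ref{B}) and (\ref{C}) inherit the Lax pair of (\ref{GX}). We
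take it from \cite{LS16}, with $t$ reversed:
\[
 \mathcal M=\begin{pmatrix}0&\zeta\tilde m&1\\0&0&\zeta m\\
 1&0&0\end{pmatrix},\qquad
 \mathcal N=uV\mathcal M+\begin{pmatrix}
 uV_x&-V_x/\zeta&-u_xV_x-uV\\
 -u/\zeta&\zeta^{-2}-H&u_x/\zeta\\
 0&-V/\zeta&-u_xV\end{pmatrix}.
\]
Here $\kappa=3u_0V(u_0,u_0)\neq0$. By scaling $u$ and $t$ we may
assume $u_0=1$ and $V(1,1)=\alpha+\beta=1$. The eigenvalues of
$\mathcal M_0$ are the roots of $k^3-k=\zeta^2$. The right and left
eigenvectors are $(k,\zeta/k,1)^T$ and $(1,\zeta/k,k)$. Hence
$\mathcal M_1(\chi)_{21}$ is a nonzero multiple of
\[
 (1-\chi^2)\Big(k_1+k_2\big(V_u+(1-\chi^2)V_m\big)\Big).
\]
For small $\zeta\neq0$ take the roots $k_1\approx1+\zeta^2/2$ and
$k_2\approx-\zeta^2$. Then $\chi$ is not constant and both factors
are nonzero, so Lemma \ref{lax} applies.

\paragraph{Equations (\ref{D}) and (\ref{E}).} Replace $u$ by
$1+\epsilon u$ in (\ref{B}) and (\ref{C}), with $\beta=1-\alpha$.
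Take $\alpha=-3/\epsilon$ in (\ref{B}) and $\alpha=-3/(2\epsilon)$
in (\ref{C}). As $\epsilon\to0$, the Taylor coefficients converge to
those of
\[
 m_t=(1+m+3u)(m_x+3u_x),\qquad m_t=(1+m)^{1/2}(m_x+3u_x),
\]
and the linear part stays fixed. Each $T_I$ is polynomial in the
Taylor coefficients, so the limits are non-resonant. They are
(\ref{D}) and (\ref{E}) at a nonzero constant, and by homogeneity
all nonzero constants are equivalent.

\section{The integrability test}

Let the normalized equation be non-resonant. We will find an
equation in the list with the same $f_2$ and $f_3$. The general form
of $f_2$ is
\begin{equation}\label{b}
 f_2=s\,b(\xi_1,\xi_2),\qquad b=a(4-s^2)+cp+dp^2+h ,
\end{equation}
with constants $a,c,d,h$. By (\ref{LT}) and (\ref{L2}),
\begin{equation}\label{T3}
 U_{12}=\frac{bN}{p\Delta},\qquad
 T_{123}=f_3+\sigma_1\sum_{\rm cyclic}b(\xi_1+\xi_2,\xi_3)\,U_{12}.
\end{equation}
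On $Z_3$, (\ref{R}) and (\ref{L2}) give
$p\Delta=(p-1)\sigma_1\sigma_3$ and $N=(p-1)(p+2-\xi_3\sigma_1)$. So
the four-wave condition $T_{123}=0$ is the polynomial relation
\begin{equation}\label{4w}
 \sigma_3f_3+\sum_{\rm cyclic}b(\xi_1+\xi_2,\xi_3)\,b(\xi_1,\xi_2)\,
 (\xi_1\xi_2+2-\xi_3\sigma_1)=0\qquad\text{on }R=0 .
\end{equation}
Put $\xi_3=0$, so that $\Delta=0$. Then (\ref{4w}) becomes
\[
 b(\xi_1,\xi_2)\sum_{z=\xi_1,\xi_2,-s}b(z,0)(z^2-1)=0 .
\]
Since $\sum z^2=6$ and $\sum z^4=18$, the sum equals $3h$. Thus
either $b$ vanishes on the conic $\Delta=0$, or $h=0$.

\paragraph{The case where $b$ vanishes on the conic.} Then
$b=-a\Delta$. Consider (\ref{A}) at $u_0=0$, with $w(0)=1$ and
$w'(0)=2a$. In the appropriate moving frame it is normalized, with
$F_2=a(um_x+2u_xm)$ and
\[
 F_3=\lambda\Big((u^2-u_x^2)m_x+2m^2u_x\Big)
 +\gamma\Big(\tfrac12(u^2-u_{xx}^2)m_x+m^2u_x\Big).
\]
The symbol of $F_2$ is $-as\Delta$, as required. The two cubic terms
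are linearly independent, so the symbols of $F_3$ fill a plane. By
Lemma \ref{rigid}, all values of $f_3$ compatible with this $f_2$
lie in a single affine plane. The two planes therefore coincide, and
the equation is (\ref{A}) for some $\lambda$ and $\gamma$.

\paragraph{The case where $b$ does not vanish on the conic.} Now
$h=0$. The restriction of $b$ to the conic is a nonzero even
polynomial
\[
 q(s)=a(4-s^2)+c(s^2-3)+d(s^2-3)^2 .
\]
We need one five-wave condition. By (\ref{L3}), as $\delta\to0$,
\[
 U(z,k,\delta-k)=-\frac{(1-k^2)^2}{\delta}\,\theta(z,k)+O(1),\qquad
 \theta(z,k)=\frac{(1-z^2)\,T(z,k,-k)}{(z^2-k^2)\,R(z,k,-k)} .
\]
Here $R(z,k,-k)=3-z^2-k^2-z^2k^2$, and $\theta$ is odd in $z$.

Fix generic $s$ and $k$, and put $\xi_3=k$, $\xi_4=\delta-k$. For
small $\delta$ choose $p$ near $s^2-3$ so that
$(\xi_1,\ldots,\xi_4)\in Z_4$. This means
\begin{equation}\label{near}
 \frac{L_{12}}{1-s^2}=-\frac{L(s,\xi_3,\xi_4)}{1-(s+\delta)^2}.
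\end{equation}
The equation can be solved for $p$ by (\ref{L2}), and both sides
have a simple zero at $\delta=0$. Among the $U_J$ with $|J|\le3$,
the only ones that can be unbounded as $\delta\to0$ are $U_{134}$,
$U_{234}$, $U_{12}$ and
\[
 U_{12j}=U_{12}\,U(s,\xi_j)+O(1),\qquad j=3,4 .
\]
All of them are $O(1/\delta)$. Collecting them in (\ref{LT}) and
then using (\ref{near}), we obtain
\begin{align*}
 T_{1234}&=f_2(\xi_1,\xi_2)(U_{134}+U_{234})
 +U_{12}\,T(s,\xi_3,\xi_4)+O(1)\\
 &=f_2(\xi_1,\xi_2)\big(U_{134}+U_{234}-U(s,\xi_3,\xi_4)\big)+O(1).
\end{align*}
The left-hand side is zero, and $f_2$ does not vanish on the conic.
Hence $\theta(\xi_1,k)+\theta(\xi_2,k)=\theta(s,k)$ on the conic,
that is,
\begin{equation}\label{5w}
 \sum_{z:\;z^3-3z=e}\theta(z,k)=0\qquad\text{for generic }e,k .
\end{equation}

Let $k,k',k''$ be the roots for $e=k^3-3k$. The residue of
(\ref{5w}) at this value of $e$ must vanish, so the three numbers
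$(z^2-1)\Res_z\theta$ at these roots have zero sum. At $z=k$ we use
$R(k,k,-k)=-(k^2+3)(k^2-1)$ and get
\[
 (k^2-1)\Res_k\theta=\frac{(k^2-1)\,T(k,k,-k)}{2k(k^2+3)} .
\]
At $z=k'$ the pole comes from the term $U(z,k)$ in (\ref{T3}). There
$R=kk'(1-kk')$, $N=(kk'-1)(k''^2-1)$ and $\partial_z\Delta=k'-k''$.
Therefore
\[
 \Res_{k'}\frac TR=\frac{(1-k''^2)\,q(k')q(k'')}{k^2k'(k'-k'')} .
\]
We also have $(k'^2-k^2)(k'-k'')=-3k''(k'^2-1)$, $k'k''=k^2-3$ and
$(1-k'^2)(1-k''^2)=(k^2-1)(k^2-4)$. These give
\[
 (k'^2-1)\Res_{k'}\theta
 =-\frac{(k^2-1)(k^2-4)}{3k^2(k^2-3)}\,q(k')q(k'') .
\]
The root $k''$ contributes the same amount. Thus
\begin{equation}\label{key}
 T(k,k,-k)=\frac{4(k^2+3)(k^2-4)}{3k(k^2-3)}\,q(k')q(k'') .
\end{equation}

This identity has two consequences. First, $f_2$ determines $f_3$.
Indeed, by Lemma \ref{rigid} two choices of $f_3$ differ by
$R(\ell_1\sigma_1+\ell_3\sigma_3)$. By (\ref{key}) the difference
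vanishes at $(k,k,-k)$, so $\ell_1k-\ell_3k^3\equiv0$.

Second, let $k\to1$, so that $\{k',k''\}\to\{1,-2\}$. By (\ref{T3})
both $U(k,k)$ and $U(k,-k)$ tend to zero, and (\ref{key}) gives
$f_3(1,1,-1)=8q(1)q(2)$. But $(1,1,-1)$ lies on $R=0$, and
(\ref{4w}) gives $f_3(1,1,-1)=4q(1)q(2)$. Therefore
\begin{equation}\label{qq}
 q(1)\,q(2)=(3a-2c+4d)(c+d)=0 .
\end{equation}

It remains to find every nonzero $b$ with $h=0$ and (\ref{qq}) in
the list. The space $h=0$ has the basis
\[
 b_1=4-s^2,\qquad b_2=4-s^2+3p,\qquad b_3=4-s^2-p+p^2 .
\]
The plane $q(1)=0$ is spanned by $b_1+b_2$ and $b_1-\frac13b_3$. The
plane $q(2)=0$ is spanned by $b_1$ and $b_1-\frac13b_3$.

Expand $m_t=V(um_x+3u_xm)$ at $u_0=1$, with $V(1,1)=1$. The symbols
of $um_x$, $mm_x$, $uu_x$ and $mu_x$ are $s(1-s^2+3p)$, $sN$, $s$
and $s(1-p)$. After normalization we get
\[
 3b=b_1+V_u\,b_2+V_m\,b_3 .
\]
With $\alpha+\beta=1$, equations (\ref{B}) and (\ref{C}) give,
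respectively,
\[
 3b=\beta(b_1+b_2)+\alpha\big(b_1-\tfrac13b_3\big),\qquad
 3b=\beta b_1+\alpha\big(b_1-\tfrac13b_3\big).
\]
Scaling $u-u_0$ multiplies $b$ by an arbitrary nonzero constant. So
(\ref{B}) and (\ref{C}) cover the two planes, except for the line
$\alpha+\beta=0$ in each. These lines are spanned by
$3b_2+b_3=(4-\xi_1^2)(4-\xi_2^2)$ and by $b_3$, which are the
quadratic terms of (\ref{D}) and (\ref{E}).

In each case an equation from the list has the given $f_2$. It is
non-resonant by Section 3, so it also has the given $f_3$. By Lemma
\ref{rigid} it coincides with the given equation.

\begin{proof}[Proof of Theorem \ref{main}]
We have shown that (iii) is equivalent to non-resonance. By Lemma
\ref{sym}, (i) implies non-resonance, and non-resonance implies
(ii). Clearly (ii) implies (i). The last assertion follows from
Lemma \ref{cons}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
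Write $F$ in the variables $u,u_x,m,m_x$. If it is polynomial in the
derivatives, then $\partial F/\partial u_x$ at $u_x=m_x=0$ is a
polynomial in $m$. This excludes (\ref{E}) and forces $\alpha=0$ in
(\ref{B}) and (\ref{C}). In (\ref{A}) it makes $w$ a polynomial with
$w^2(w''-4\lambda)=2\gamma$, so either $\gamma=0$ or $w$ is
constant. This proves the first statement.

In the second class $F$ is affine in $(u_{xx},u_{xxx})$. This
excludes (\ref{D}) and forces $\lambda=0$ in the two remaining cases
of (\ref{A}). Finally, the coefficient of $u_{xxx}$ is affine in $u$
in (\ref{Iv}), whereas it is quadratic in the Novikov equation.
\end{proof}

\end{document}
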